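\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Des}{Des}
\newcommand{\SSSS}{\mathfrak S}

\begin{document}

\title{Two Involutions for the Descent Set Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Ehrenborg and Fox on the
cyclotomic factors $\Phi_{2s}$ and $\Phi_{4s}$, and on the double factors
$\Phi_{2}$ and $\Phi_{2p}$, of the descent set polynomial $Q_{n}(t)$.
After an expansion into characters, the terms cancel under two
involutions: toggling two elements of a set, and reversing a segment of a
permutation. The factor $\Phi_{2p}$ of $Q_{2q}(t)$ and of $Q_{q+1}(t)$ is
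obtained by a single argument, which applies whenever $n$ is a sum of two
powers of the odd prime~$p$.
\end{abstract}

\section{Introduction}

Let $\Des(\pi)$ be the set of positions $j \in [n-1] = \{1, \ldots, n-1\}$
at which a permutation $\pi \in \SSSS_{n}$ satisfies
$\pi_{j} > \pi_{j+1}$, and let $\beta_{n}(S)$ count the permutations with
$\Des(\pi) = S$. The descent set polynomial of Chebikin, Ehrenborg,
Pylyavskyy and Readdy~\cite{CEPR} is
$$ Q_{n}(t) = \sum_{S \subseteq [n-1]} t^{\beta_{n}(S)} . $$
Write $\rho(n)$ for the fraction of the sets $S$ for which $\beta_{n}(S)$
is odd. Since $Q_{n}(-1) = 2^{n-1} \cdot (1 - 2\rho(n))$, the cyclotomic
polynomial $\Phi_{2}$ divides $Q_{n}(t)$ exactly when $\rho(n) = 1/2$.
Following~\cite{CEPR}, call $k \in [n-1]$ {\em essential} if
$\binom{n}{k}$ is odd, and {\em non-essential} otherwise.

Chebikin et al.\ tabulated cyclotomic factors of $Q_{n}(t)$ for
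$n \leq 23$ and accounted for some of them. Ehrenborg and Fox~\cite{EF}
accounted for all but two. They first obtained three families of factors,
in which $s$ is any odd positive integer.
\begin{enumerate}[(i)]
\item
Let $n = 2^{a} \geq 4$. If $s$ divides $\binom{n}{n/2}$, and also
$\binom{n}{k}$ for some other $k \in [n-1]$, then $\Phi_{4s}$ divides
$Q_{n}(t)$.
\item
Let $n = 2^{b} + 2^{a}$ with $b > a$. If $s$ divides $\binom{n}{2^{a}}$,
and also $\binom{n}{k}$ for some non-essential $k$, then $\Phi_{2s}$
divides $Q_{n}(t)$.
\item
Let $n = 2^{c} + 2^{b} + 2^{a}$ with $c > b > a$. If $s$ divides
$\binom{n}{2^{a}}$, $\binom{n}{2^{b}}$ and $\binom{n}{2^{c}}$, and also
$\binom{n}{k}$ for some non-essential $k$, then $\Phi_{2s}$ divides
$Q_{n}(t)$.
\end{enumerate}
They then obtained three families of double factors, in which $q$ is a
power of an odd prime $p$.
\begin{enumerate}
\item[(iv)]
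If $n$ is even and $\Phi_{2}$ divides $Q_{n}(t)$, then so does
$\Phi_{2}^{2}$.
\item[(v)]
If $\rho(q) = 1/2$, then $\Phi_{2p}^{2}$ divides $Q_{2q}(t)$.
\item[(vi)]
If $\rho(q+1) = 1/2$, then $\Phi_{2p}$ divides $Q_{q+1}(t)$, and so does
$\Phi_{2p}^{2}$ when $q \equiv 3 \bmod 4$.
\end{enumerate}
These are Theorems 4.2, 5.1, 6.1, 7.2, 8.1 and 9.1 in the arXiv version
of~\cite{EF}. We have corrected a misprint in the hypothesis of the last
one; see Remark~\ref{remark_misprint}.

The proof of (iii) in~\cite{EF} builds an involution in three cases, the
last of which splits into four subcases involving Euler characteristics.
The proofs of (iv) through (vi) evaluate linear functionals on the
$\mathbf{cd}$-index of the Boolean algebra, and (v) and (vi) together take
twelve lemmas.

We prove all six statements starting from the inclusion-exclusion formula
for $\beta_{n}(S)$. The idea is to expand the sign $(-1)^{\beta_{n}(S)}$
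in the characters $(-1)^{|S \cap T|}$ and never to compute the
coefficients. The condition $\rho(n) = 1/2$ says that the trivial
character is absent, and each remaining character contributes zero by
itself. The closest precursor is Section~7 of~\cite{CEPR}, where
alternating sums obtained from the $\mathbf{cd}$-index give double factors
when $n$ has at most two $1$'s in its binary expansion. For such $n$ the
sign is, up to a constant, a single character. The expansion of
$\beta_{n}$ itself in these characters is due to Brown, Fink and
Willbrand~\cite{BFW}.

Section~\ref{section_preliminaries} collects three known congruence
lemmas, with proofs. Section~\ref{section_P} contains the expansion and
the two involutions. We deduce (i) in Section~\ref{section_one}, both (ii)
and (iii) in Section~\ref{section_two_three}, and (iv) in
Section~\ref{section_Phi_2}. In Section~\ref{section_Phi_2p} we prove a
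common generalization of (v) and~(vi). The last section raises a few
questions.

\section{Preliminaries}
\label{section_preliminaries}

We write $\triangle$ for symmetric difference, and $[A]$ for $1$ or $0$
according as the statement $A$ is true or false. For subsets $S$ and $T$
of $[n-1]$ and an element $k \in [n-1]$, put
$$ \chi_{T}(S) = (-1)^{|S \cap T|}
   \qquad \text{and} \qquad
   \widehat{k} = [n-1] - \{k\} . $$
Note that $\chi_{T} \cdot \chi_{U} = \chi_{T \triangle U}$.

Let $Z_{d} = z_{1}^{d} + z_{2}^{d} + \cdots$. If $q$ is a power of a prime
$p$, then $Z_{1}^{q} \equiv Z_{q} \bmod p$. Throughout, $1$ counts as a
power of every prime. For
$R = \{k_{1} < \cdots < k_{\ell}\} \subseteq [n-1]$, the number $f_{R}$ of
permutations with descent set contained in $R$ is a multinomial
coefficient, namely the coefficient of
$z_{1}^{k_{1}} z_{2}^{k_{2}-k_{1}} \cdots z_{\ell+1}^{n-k_{\ell}}$
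in $Z_{1}^{n}$. Inclusion-exclusion gives
\begin{equation}
\beta_{n}(S) = \sum_{R \subseteq S} (-1)^{|S-R|} \cdot f_{R} .
\label{equation_sieve}
\end{equation}

The first lemma is a weak form of MacMahon's multiplication
theorem~\cite[Article~159]{MacMahon}; compare~\cite[Lemma~2.5]{EF}.

\begin{lemma}
If $k \in [n-1]$ and $m$ divides $\binom{n}{k}$, then
$\beta_{n}(S \triangle \{k\}) \equiv -\beta_{n}(S) \bmod m$.
\label{lemma_toggle}
\end{lemma}
\begin{proof}
We may assume $k \notin S$. By~\eqref{equation_sieve},
$$ \beta_{n}(S) + \beta_{n}(S \cup \{k\})
   = \sum_{R \subseteq S} (-1)^{|S-R|} \cdot f_{R \cup \{k\}} , $$
and each $f_{R \cup \{k\}}$ is $\binom{n}{k}$ times a product of two
multinomial coefficients.
\end{proof}

The cases of the next congruence can be found in
\cite[Theorem~3.5 and Corollary~5.3]{CEPR}, \cite{BFW},
\cite[Section~9]{EF} and~\cite[Section~3]{Huang}.

\begin{lemma}
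Let $n = q + r$, where $q$ and $r$ are powers of a prime $p$. Then
$$ \beta_{n}(S) \equiv
   \frac{\chi_{\widehat{q}}(S) + \chi_{\widehat{r}}(S)}{2} \bmod p . $$
If $p = 2$ and $q = r$, the congruence holds modulo $4$.
\label{lemma_two_powers}
\end{lemma}
\begin{proof}
We have $Z_{1}^{n} \equiv Z_{q} \cdot Z_{r} \bmod p$. When $p = 2$ and
$q = r$ this holds modulo $4$, since $u \equiv v \bmod 2$ implies
$u^{2} \equiv v^{2} \bmod 4$. Comparing coefficients, we get
$f_{R} \equiv [R = \emptyset] + [R = \{q\}] + [R = \{r\}]$, and so
$$ \beta_{n}(S) \equiv (-1)^{|S|} \cdot (1 - [q \in S] - [r \in S]) . $$
Now use $\chi_{\widehat{k}}(S) = (-1)^{|S|} \cdot (1 - 2 \cdot [k \in S])$.
\end{proof}

The third lemma is from~\cite[Section~2]{CEPR}. The count of chains in its
proof is equivalent to~\cite[Theorem~3.2]{EF}.

\begin{lemma}
Let $D$ be the set of powers of $2$ in the binary expansion of $n$.
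\begin{enumerate}[(a)]
\item
The essential elements are the sums of the non-empty proper subsets
of~$D$. In particular, they are all even when $n$ is even.
\item
We have $\rho(2n) = \rho(n)$.
\item
If $|D| = 2$ or $|D| = 3$, then $\rho(n) = 1/2$.
\end{enumerate}
\label{lemma_binary}
\end{lemma}
\begin{proof}
Modulo $2$ we have $Z_{1}^{n} \equiv \prod_{d \in D} Z_{d}$. A term of
this product distributes the elements of $D$ among the variables, and
different distributions give different monomials because binary expansions
are unique. Thus $f_{R}$ is odd exactly when $R$ consists of the sums of
the members of a chain of non-empty proper subsets of $D$. The case
$|R| = 1$ is~(a). Doubling $n$ doubles the elements of each such $R$, so
$\beta_{2n}(S) \equiv \beta_{n}(\{k : 2k \in S\}) \bmod 2$
by~\eqref{equation_sieve}. This gives~(b).

For (c), put $x_{d} = [d \in S]$ and $y_{d} = [n-d \in S]$ for $d \in D$.
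If $|D| = 2$, then $\beta_{n}(S) \equiv 1 + \sum_{d} x_{d} \bmod 2$, and
toggling one element of $D$ switches the parity. If $|D| = 3$, then
$$ \beta_{n}(S) \equiv
   1 + \sum_{d} x_{d} + \sum_{e} y_{e} + \sum_{d \neq e} x_{d} \cdot y_{e}
   \bmod 2 . $$
Replacing $S$ by $S \triangle D$ changes this by $3 + 2 \sum_{e} y_{e}$
modulo $2$, so it also switches the parity. In both cases even and odd
values are equally frequent.
\end{proof}

Finally, since $\Phi_{m}$ is irreducible over the rationals, its
multiplicity in $Q_{n}(t)$ is the order of vanishing of $Q_{n}(t)$ at any
one primitive $m$th root of unity. If $\omega$ is a root of unity of odd
order $s$, then $-\omega$ has order $2s$ and $i\omega$ has order~$4s$.

\section{The polynomials $P_{T}$}
\label{section_P}

Let $E$ be the set of essential elements. For $T \subseteq [n-1]$ define
$$ P_{T}(t) = \sum_{S \subseteq [n-1]} \chi_{T}(S) \cdot t^{\beta_{n}(S)} . $$

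\begin{proposition}
There are constants $c_{T}$ such that
$$ Q_{n}(-t) = (1 - 2\rho(n)) \cdot Q_{n}(t)
   + \sum_{\emptyset \neq T \subseteq E} c_{T} \cdot P_{T}(t) . $$
\label{proposition_expansion}
\end{proposition}
\begin{proof}
By Lemma~\ref{lemma_toggle} with $m = 2$, the sign $(-1)^{\beta_{n}(S)}$
depends only on $S \cap E$. The functions $\chi_{T}$ with $T \subseteq E$
are the characters of the group of subsets of $E$ under $\triangle$, so
they form an orthogonal basis for the functions of $S \cap E$. Hence
$(-1)^{\beta_{n}(S)} = \sum_{T \subseteq E} c_{T} \cdot \chi_{T}(S)$,
where $c_{\emptyset}$ is the mean value $1 - 2\rho(n)$. Multiply by
$t^{\beta_{n}(S)}$ and sum over $S$.
\end{proof}

The first involution produces roots of $P_{T}$.

\begin{lemma}
Let $\omega^{s} = 1$. If $s$ divides $\binom{n}{j}$ and $\binom{n}{k}$,
where $j, k \in [n-1]$ and exactly one of $j$ and $k$ lies in $T$, then
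$P_{T}(\omega) = 0$.
\label{lemma_sets}
\end{lemma}
\begin{proof}
The involution $S \longmapsto S \triangle \{j,k\}$ negates $\chi_{T}(S)$.
It preserves $\beta_{n}(S)$ modulo $s$, by Lemma~\ref{lemma_toggle}
applied twice.
\end{proof}

The second involution will produce roots of the derivative. A {\em run} of
a set $U$ is a maximal interval of integers contained in $U$. The identity
below is known: it follows from the existence of the
$\mathbf{cd}$-index~\cite{BK}, as in~\cite[Section~7]{CEPR}, and it is
also contained in the expansion in~\cite{BFW}.

\begin{lemma}
If $U \subseteq [n-1]$ has a run of odd size, then
$$ \sum_{S \subseteq [n-1]} \beta_{n}(S) \cdot \chi_{U}(S) = 0 . $$
In particular, this holds if $U$ has unequal numbers of odd and even
elements.
\label{lemma_permutations}
\end{lemma}
\begin{proof}
The sum equals $\sum_{\pi \in \SSSS_{n}} \chi_{U}(\Des(\pi))$. Let
$\{j, j+1, \ldots, k\}$ be a run of odd size $\ell$, and reverse the
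segment $\pi_{j} \cdots \pi_{k+1}$. The number of descents in this run
changes from $d$ to $\ell - d$. The comparisons at the other positions of
$U$ involve no entry of the segment. So this involution negates
$\chi_{U}(\Des(\pi))$. For the last statement, note that a run of even
size has equally many odd and even elements.
\end{proof}

\section{One binary digit}
\label{section_one}

We begin with statement (i).

\begin{theorem}
Let $n = 2^{a} \geq 4$ and let $k \in [n-1]$ differ from $n/2$. If the odd
positive integer $s$ divides $\binom{n}{n/2}$ and $\binom{n}{k}$, then
$\Phi_{4s}$ divides $Q_{n}(t)$.
\end{theorem}
\begin{proof}
Let $T = [n-1] - \{n/2\}$. By Lemma~\ref{lemma_two_powers} we have
$\beta_{n}(S) \equiv \chi_{T}(S) \bmod 4$, that is,
$i^{\beta_{n}(S)} = i \cdot \chi_{T}(S)$. For $\omega$ of order $s$ we
obtain $Q_{n}(i\omega) = i \cdot P_{T}(\omega)$. This is zero by
Lemma~\ref{lemma_sets}, as $k \in T$ and $n/2 \notin T$.
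\end{proof}

\section{Two or three binary digits}
\label{section_two_three}

Statements (ii) and (iii) are instances of one theorem, in which the
number of binary digits plays no role.

\begin{theorem}
Suppose that $\rho(n) = 1/2$. If the odd positive integer $s$ divides
$\binom{n}{j}$ for every essential $j$, and divides $\binom{n}{k}$ for
some non-essential $k$, then $\Phi_{2s}$ divides $Q_{n}(t)$.
\label{theorem_2s}
\end{theorem}
\begin{proof}
Let $\omega$ have order $s$. A non-empty set $T \subseteq E$ contains an
essential element and does not contain $k$, so $P_{T}(\omega) = 0$ by
Lemma~\ref{lemma_sets}. Proposition~\ref{proposition_expansion} now gives
$Q_{n}(-\omega) = 0$.
\end{proof}

\begin{corollary}
Statements {\rm (ii)} and {\rm (iii)} hold.
\end{corollary}
\begin{proof}
By Lemma~\ref{lemma_binary} we have $\rho(n) = 1/2$, and every essential
element is $d$ or $n-d$ for some $d \in D$. In (ii) the essential elements
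are just $2^{a}$ and $n - 2^{a}$. Since $\binom{n}{d} = \binom{n}{n-d}$,
Theorem~\ref{theorem_2s} applies.
\end{proof}

\section{The double factor $\Phi_{2}$}
\label{section_Phi_2}

Next is statement (iv).

\begin{theorem}
If $n$ is even and $\Phi_{2}$ divides $Q_{n}(t)$, then $\Phi_{2}^{2}$
divides $Q_{n}(t)$.
\end{theorem}
\begin{proof}
A non-empty set $T \subseteq E$ has only even elements, so
$P_{T}'(1) = \sum_{S} \beta_{n}(S) \cdot \chi_{T}(S) = 0$
by Lemma~\ref{lemma_permutations}. The hypothesis says that
$\rho(n) = 1/2$. Differentiating the identity in
Proposition~\ref{proposition_expansion} at $t = 1$ gives $Q_{n}'(-1) = 0$.
\end{proof}

\section{The double factor $\Phi_{2p}$ in $Q_{q+r}(t)$}
\label{section_Phi_2p}

We treat $n = 2q$ and $n = q+1$ together.

\begin{theorem}
Let $n = q + r$, where $q$ and $r$ are powers of an odd prime~$p$. Then
$\Phi_{2p}$ divides $Q_{n}(t)$ if and only if $\rho(n) = 1/2$. In that
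case $\Phi_{2p}^{2}$ divides $Q_{n}(t)$, provided that $q = r$ or that
neither $r-1$ nor $r+1$ lies in $E$.
\label{theorem_2p}
\end{theorem}
\begin{proof}
Let $\omega$ have order $p$, and let $T \subseteq E$ be non-empty. The
elements of $T$ are even, whereas $q$ and $r$ are odd. By
Lemma~\ref{lemma_two_powers}, the value $\omega^{\beta_{n}(S)}$ depends
only on the two signs $\chi_{\widehat{q}}(S)$ and $\chi_{\widehat{r}}(S)$.
As a function of $S$ it is therefore a linear combination of $1$,
$\chi_{\widehat{q}}$, $\chi_{\widehat{r}}$ and
$\chi_{\widehat{q}} \cdot \chi_{\widehat{r}}$. Multiplying by $\chi_{T}$,
we see that $P_{T}(\omega)$ and $\omega \cdot P_{T}'(\omega)$ are linear
combinations of the sums
\begin{equation}
\sum_{S} \chi_{U}(S)
\qquad \text{and} \qquad
\sum_{S} \beta_{n}(S) \cdot \chi_{U}(S) ,
\label{equation_sums}
\end{equation}
respectively, where $U$ is one of the four sets
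$$ T, \qquad \widehat{q} - T, \qquad \widehat{r} - T, \qquad
   T \cup (\{q\} \triangle \{r\}) . $$

Each of the first three sets has unequal numbers of odd and even elements.
For $T$ these numbers are $0$ and $|T|$, and for the next two sets they
are $n/2 - 1$ and $n/2 - 1 - |T|$. The fourth set contains $T$. Thus all
four sets are non-empty, so the first sum in~\eqref{equation_sums}
vanishes and $P_{T}(\omega) = 0$. By
Proposition~\ref{proposition_expansion},
$$ Q_{n}(-\omega) = (1 - 2\rho(n)) \cdot Q_{n}(\omega) . $$
As observed in~\cite[Section~6]{CEPR}, we have $Q_{n}(\omega) \neq 0$,
because $\Phi_{p}(1) = p$ does not divide $Q_{n}(1) = 2^{n-1}$. This
proves the first assertion.

If $q = r$, the fourth set equals $T$. If $q \neq r$ and
$r \pm 1 \notin E$, then $\{r\}$ is a run of the fourth set. In either
case Lemma~\ref{lemma_permutations} applies to all four sets, so
$P_{T}'(\omega) = 0$. When $\rho(n) = 1/2$,
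Proposition~\ref{proposition_expansion} then gives $Q_{n}'(-\omega) = 0$.
\end{proof}

\begin{corollary}
Statements {\rm (v)} and {\rm (vi)} hold.
\end{corollary}
\begin{proof}
For (v), take $r = q$ and use $\rho(2q) = \rho(q)$ from
Lemma~\ref{lemma_binary}(b). For (vi), take $r = 1$. If
$q \equiv 3 \bmod 4$, then $4$ divides $n$, so by
Lemma~\ref{lemma_binary}(a) neither $0$ nor $2$ lies in $E$.
\end{proof}

\begin{remark}
{\rm
Theorem~9.1 in the arXiv version of~\cite{EF} is printed with the
hypothesis $\rho(q) = 1/2$, although the lemmas that prove it assume
$\rho(q+1) = 1/2$. The printed form fails for $q = 3$, since
$\rho(3) = 1/2$ and $Q_{4}(t) = 2t \cdot (1 + t^{2})^{2}$. By
Theorem~\ref{theorem_2p} the condition $\rho(q+1) = 1/2$ is necessary for
the conclusion. Hence (vi) includes every case in which the printed
conclusion is true.
}
\label{remark_misprint}
\end{remark}

\begin{remark}
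{\rm
Theorem~\ref{theorem_2p} also gives double factors that lie outside (v)
and (vi). For $n = 36 = 27 + 9$ we have $E = \{4, 32\}$, so $\Phi_{6}^{2}$
divides $Q_{36}(t)$. For $n = 130 = 125 + 5$ we have $E = \{2, 128\}$, so
$\Phi_{10}^{2}$ divides $Q_{130}(t)$.
}
\end{remark}

\section{Concluding remarks}

The other theorems in Sections~5 and~6 of~\cite{EF} verify the hypotheses
of (ii) and (iii) for various primes $s$, so they can be used unchanged
with the proofs above. We have not treated the isolated factor $\Phi_{6}$
of $Q_{11}(t)$, which receives a separate argument in~\cite{EF}, or the
factors $\Phi_{4}$ and $\Phi_{28}$ of $Q_{14}(t)$, which are left open
there. Does a character expansion of $i^{\beta_{14}(S)}$ account for the
last two?

For $n = 12 = 9 + 3$ the element $r + 1 = 4$ is essential, and the table
in~\cite{EF} lists $\Phi_{6}$ only to the first power. Is the condition
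for a double factor in Theorem~\ref{theorem_2p} always necessary?

\end{document}
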